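\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Stabbing simplices by a point: a short proof of the upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand*{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Bukh, Matou\v{s}ek, and Nivasch showed in 2008 that for all $d\ge 2$ and
all $n$ one can place $n$ points in convex position in $\R^d$ so that
every point of $\R^d$ lies in at most $(n/(d+1))^{d+1}+O(n^d)$ of the
$d$-simplices they span.

We give a short proof of their theorem, with an explicit error term. The
point set is a geometric progression on the moment curve. Through each
point of its convex hull we pass $d+1$ halfspaces, no two of which share
more than one point of the set, and the bound follows by counting. The
proof uses no determinants, no stair-convexity, and no induction.
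\end{abstract}

\section{Introduction}

Consider a set $S$ of $n$ points in $\R^d$ that is in general position,
meaning that every hyperplane contains at most $d$ of them. Any $d+1$
points of $S$ are then the vertices of a $d$-simplex, which we take to be
closed. According to the \emph{First Selection Lemma}, a single point
always suffices to stab a positive proportion of these simplices:

\begin{theorem}[B\'ar\'any \cite{barany}]\label{t:fsl}
For each $d$ there is a constant $c_d>0$ with the following property.
Whenever $S\subset\R^d$ consists of $n$ points in general position, some
point of $\R^d$ belongs to at least $c_dn^{d+1}-O(n^d)$ of the
$d$-simplices spanned by~$S$.
\end{theorem}

Below, $c_d$ stands for the supremum of the admissible constants, and the
$O(\,)$ notation hides factors that depend only on~$d$.

\paragraph{Lower bounds.}
Boros and F\"uredi \cite{bf} showed that $c_2\ge 1/27$. In higher
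dimensions, B\'ar\'any's estimate was improved by Wagner \cite{wagner}
and then by Gromov \cite{gromov}, who obtained
\[
c_d\ge \frac{2d}{(d+1)\,((d+1)!)^2}.
\]
Later refinements are listed in \cite{dn}.

\paragraph{Upper bounds.}
The inequality $c_d\le 1/(2^d(d+1)!)$ is witnessed by every set in
general position \cite{barany}. Bukh, Matou\v{s}ek, and Nivasch
\cite[Theorem~1.3]{bmn10} did better by constructing $n$-point sets, in
convex position, for which no point stabs more than
$(n/(d+1))^{d+1}+O(n^d)$ simplices. Hence,
\begin{equation}\label{e:cd}
c_d\le (d+1)^{-(d+1)}.
\end{equation}
The purpose of this note is to give a simpler proof of their theorem, in
the following explicit form:

\begin{theorem}\label{t:main}
Let $d\ge 2$ and $n\ge 1$. There is an $n$-point set $S\subset\R^d$, in
general and convex position, such that every point of $\R^d$ lies in at
most
\[
\left(\frac{n}{d+1}\right)^{d+1}+\binom{d+1}{2}\binom{n-1}{d}
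\]
of the $d$-simplices spanned by $S$.
\end{theorem}

\subsection{Earlier proofs}

The proof in \cite{bmn10} uses a set in which each coordinate grows far
faster than the preceding one. Given a point $r$, the authors discard a
few points of the set and sort the others into $d+1$ explicitly described
\emph{types}. By locating the dominant term in each of $d+2$
determinants, they show that a simplex containing $r$ has one vertex of
each type. The arithmetic-geometric mean inequality then gives the bound.
We keep this counting scheme. The use of rapidly increasing distances
goes back to Boros and F\"uredi \cite{bf}.

A second proof of (\ref{e:cd}), by the same authors
\cite[Section~3]{bmn11} (also see \cite[Section~2.3]{dn}), uses the
\emph{stretched grid}. There the statement about types is derived from a
characterization of \emph{stair-convex} hulls, together with a lemma that
transfers results from stair-convexity to ordinary convexity
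\cite[Lemmas 1.3 and~1.4]{bmn11}.

The work closest to ours is that of Bukh and Nivasch on centerlines. In
\cite[Lemma~2.4]{bn} they approximate unions of types in the stretched
grid by Euclidean halfspaces, and the halfspaces (\ref{e:H}) below are a
special case of theirs. Their lemma could also serve in place of the
transference step. Its proof again relies on the different scales of the
coordinates, to show that one term of a linear form outweighs all the
others.

All three arguments work out which points fall into which class. Our
observation is that this is unnecessary. The count only needs the
halfspaces to be almost disjoint on $S$, and this can be read off from
their defining inequalities, taken two at a time. The types, the
dominant-term estimates, and the hierarchy of scales can then all be
dropped, and a geometric progression on the moment curve is enough.

\section{The construction for Theorem \ref{t:main}}\label{s:proof}

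Put $K=d^2$, and let $S$ consist of the points
\[
p_i=(K^i,K^{2i},\ldots,K^{di}),\qquad i=1,\ldots,n.
\]
They lie on the moment curve $\{(t,t^2,\ldots,t^d):t\in\R\}$, so the next
lemma is standard.

\begin{lemma}\label{l:position}
The points $p_1,\ldots,p_n$ are in general position and in convex
position.
\end{lemma}

\begin{proof}
A nonzero polynomial of degree at most $d$ has at most $d$ roots, so a
hyperplane contains at most $d$ points of the curve. On the curve, the
affine function $x_2-2K^ix_1+K^{2i}$ equals $(t-K^i)^2$. It vanishes at
$p_i$ and is positive on the rest of $S$, so $p_i$ is a vertex of the
convex hull of~$S$.
\end{proof}

Now fix $r=(r_1,\ldots,r_d)\in\R^d$. If some coordinate of $r$ is not
positive, then $r$ lies in no simplex spanned by $S$. So suppose that all
the $r_j$ are positive.

\begin{lemma}\label{l:halfspaces}
There are closed halfspaces $H_0,\ldots,H_d$, each containing $r$, such
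that any two of them have at most one point of $S$ in common.
\end{lemma}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Call a point of $S$ \emph{shared} if it lies in two or more of the $H_j$.
By Lemma~\ref{l:halfspaces} at most $\binom{d+1}{2}$ points are shared,
so at most $\binom{d+1}{2}\binom{n-1}{d}$ simplices have a shared vertex.

Let $S_j$ be the set of points of $S\cap H_j$ that are not shared. The
sets $S_0,\ldots,S_d$ are pairwise disjoint. A simplex containing $r$ has
a vertex in every $H_j$, because the complement of $H_j$ is convex and
misses $r$. If none of its $d+1$ vertices is shared, it therefore has
exactly one vertex in each $S_j$. By the arithmetic-geometric mean
inequality, there are at most
\[
|S_0|\,|S_1|\cdots|S_d|\le\left(\frac{n}{d+1}\right)^{d+1}
\]
simplices of this kind.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:halfspaces}]
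With the convention $x_0=r_0=1$, define
\begin{equation}\label{e:H}
H_j=\Bigl\{x\in\R^d:\ d\,\frac{x_j}{r_j}\ \ge
\sum_{0\le k\le d,\ k\ne j}\frac{x_k}{r_k}\Bigr\},
\qquad j=0,\ldots,d.
\end{equation}
At $x=r$ both sides equal $d$, so $r\in H_j$.

If $x\in S\cap H_j$, then the sum in (\ref{e:H}) consists of $d\ge2$
positive terms, so $x_k/r_k<d\,x_j/r_j$ for every $k\ne j$. If $x$ also
lies in $H_k$, the same holds with $j$ and $k$ exchanged. Thus, for
$j<k$, every $x\in S\cap H_j\cap H_k$ satisfies
\begin{equation}\label{e:ratio}
\frac1d\cdot\frac{r_k}{r_j}\ <\ \frac{x_k}{x_j}\ <\
d\cdot\frac{r_k}{r_j}.
\end{equation}
At $x=p_i$ the middle expression equals $K^{(k-j)i}$, which grows by a
factor of at least $K=d^2$ when $i$ increases by~$1$. Hence
(\ref{e:ratio}) holds for at most one~$i$.
\end{proof}

\section{Discussion}

Bukh, Matou\v{s}ek, and Nivasch \cite{bmn10} conjectured that equality
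holds in (\ref{e:cd}). Our argument concerns only the upper bound, and it
does not decide this question.

\subsection{Other point sets}

The derivation of (\ref{e:ratio}) used only that the coordinates are
positive. So let $S\subset(0,\infty)^d$ be any $n$-point set, and suppose
that for all $0\le j<k\le d$ and all $u>0$, at most $m$ points $x\in S$
satisfy $u/d<x_k/x_j<ud$. The proof in Section~\ref{s:proof} then shows
that no point lies in more than
\begin{equation}\label{e:general}
\left(\frac{n}{d+1}\right)^{d+1}+m\binom{d+1}{2}\binom{n-1}{d}
\end{equation}
of the $d$-simplices spanned by $S$.

This covers the original set of \cite{bmn10}, with $m=1$. Indeed, if $x$
precedes $x'$ in that set and $j<k$, its growth conditions give
$x_j\ge1$, $x'_j<x_k$, and $x'_k>(d+1)!\,x_k^{d+1}\ge d^2x_k^2$.
Therefore $x'_k/x'_j>d^2x_k\ge d^2x_k/x_j$. The coordinates of that set
have exponentially many digits in $n$, whereas those in
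Section~\ref{s:proof} have $O(n)$ digits.

To come within a prescribed $\varepsilon>0$ of the constant in
(\ref{e:cd}), integer coordinates of polynomial size are enough. Take the
points $(i^M,i^{2M},\ldots,i^{dM})$, $1\le i\le n$, for a positive integer
$M$. If two indices $a<b$ both give a value of $x_k/x_j$ in $(u/d,ud)$,
then $(b/a)^M<d^2$, and so $b-a\le b\ln(b/a)<(2n\ln d)/M$. We may thus
take $m=1+(2n\ln d)/M$, and the second term of (\ref{e:general}) becomes
$O(n^{d+1}/M+n^d)$.

\subsection{Related constructions}

Rapidly increasing sequences on the moment curve are familiar from the
study of Tverberg partitions; see Bukh, Loh, and Nivasch \cite{bln} and
P\'or \cite{por}. Comparing the quotients $x_j/r_j$ is also a known idea.
After taking logarithms, the regions of the positive orthant in which a
given quotient is the largest become the $d+1$ sectors around $r$ used in
tropical convexity (see Develin and Sturmfels \cite{ds}). The halfspace
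$H_j$ is obtained by asking only that $x_j/r_j$ be at least the average
of the $d+1$ quotients.

\end{document}
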